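\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}

\title[The accumulation lemma]{A Short Proof of the Accumulation Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip +3pt

\begin{abstract}
Let $f$ be an area preserving homeomorphism between two open subsets of a
surface, which may have boundary and need not be compact or orientable.
We give a short proof that a compact connected invariant set contains every
branch of a saddle that it meets. The proof applies the pigeonhole principle
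twice, once to area and once to homology mod~$2$. It uses neither the ideal
boundary nor the classification of surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

For an area preserving map $f$ of a surface, a branch $L$ of a saddle cannot
lie partly inside and partly outside a compact connected invariant set $K$.
This is the {\it accumulation lemma}. It is one of the tools behind Mather's
theorem that, generically, the four branches of a saddle have a common
closure, and it enters several constructions of homoclinic orbits,
see \cite{FLC}, \cite{OC1}, \cite{CO}.

The lemma is due to Mather \cite[Corollary~8.3]{Mat}, who treats globally
defined maps of surfaces without boundary. Franks and Le~Calvez
\cite[Lemma~6.1]{FLC} have a short argument in the sphere. There an arc of
$L-K$ with endpoints in $K$ cuts a simply connected residual domain of $K$
into two pieces, and recurrence of $f\times f$ on the product of the pieces
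forces the arc to meet one of its iterates, which is impossible.

Oliveira and Contreras \cite[Theorem~4.3]{OC} extended the lemma to surfaces
with boundary and to partially defined maps, as required for return maps of
Reeb flows. In that generality both ingredients of the spherical argument are
missing: an arc with endpoints in $K$ need not separate a residual domain, and
orbits may leave the domain of $f$. They recover a planar picture in the ideal
completion of a residual domain. This takes the classification of non compact
surfaces, an adapted exhaustion, and the finiteness and periodicity of the
relatively compact ideal boundary points. An area argument in a disk around
one of these points then completes their proof.

In Theorem~\ref{main} we obtain the full statement of
\cite[Theorem~4.3]{OC} without these steps. Attach to $K$ a segment of a stable
branch $L$ that runs from the saddle to a point of $K$. The resulting set $X$
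satisfies $g(X)\subset X$ for an iterate $g$ of $f$. If the lemma fails, we
can arrange that $X-g(X)$ contains a point $z$ of the segment which does not
disconnect $X$. In a fixed compact neighborhood of $X$, consider the regions
complementary to $g^n(X)$ on the two sides of $g^n(z)$. An induction in
Proposition~\ref{forward} bounds their areas from below. Lemma~\ref{small},
which involves no dynamics, says that there can be no such bound. We never
need to know the topological type of these regions, or even whether they are
distinct.

Some of the ideas come from earlier work. The product of the two sides is
taken from \cite{FLC}. The doubling of the surface is taken from \cite{OC},
where the contradiction also comes from regions whose areas tend to zero.
Koropecki \cite{Kor} uses a related pigeonhole argument, on homotopy classes of
disjoint curves, to show that all but finitely many residual domains of a
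continuum in a closed orientable surface are simply connected.

\section{Notation and definitions.}

A {\it surface} $S$ is a second countable Hausdorff $2$-manifold, with a
possibly empty boundary $\partial S$, and $S^\circ=S-\partial S$. An
{\it area} on $S$ is a Borel measure $\mu$ which gives positive mass to non
empty open sets and finite mass to compact sets. A homeomorphism
$f:S_0\to f(S_0)$ between open subsets of $S$ {\it preserves area} if
$\mu(f(A))=\mu(A)$ for all Borel sets $A\subset S_0$. Each iterate of $f$ is
considered on the open set where it is defined.

A point $p=f^q(p)$, $q\ge1$, is a {\it saddle} if, in some continuous
coordinates centered at $p$, the map $g=f^q$ is given near the origin by
$$
g(x,y)=(\la x,\la^{-1}y),\qquad \la>1.
$$
When $p\in\partial S$, the coordinates take values in a half plane bounded by
one of the axes. The stable manifold $W^s(p)$ is the set of points whose
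forward $g$-orbit is defined and converges to $p$. As usual it carries its
topology as an immersed curve, and the components of $W^s(p)-\{p\}$ are the
{\it stable branches} of $p$. An orbit that converges to $p$ ends up on the
$y$-axis. Hence, for each stable branch $L$,
\begin{equation}\label{branch}
L\subset\bigcup_{k\ge0}g^{-k}(\ell),
\end{equation}
where $\ell$ is one of the two half axes $\{(0,\pm t):0<t<\delta\}$ and
$\delta>0$ is small. This is all that we use about $L$. The
{\it unstable branches} are the stable branches for $f^{-1}$.

We need two textbook facts about a surface $M$ without boundary.
\begin{itemize}
\item[(A)] A compact connected subset of an open set $\Omega\subset M$ lies in
the interior $N^\circ$ of a compact surface $N\subset\Omega$. For any compact
surface $N$, the boundary $\partial N$ has finitely many components and the
group $H_1(N;\Z_2)$ is finite.
\item[(B)] Suppose that two closed curves in $M$, not necessarily simple, have
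exactly one point in common, and that in some chart centered at this point
they are the two coordinate axes, each traversed once. Then neither curve is
zero in $H_1(M;\Z_2)$.
\end{itemize}
Fact (A) comes from the existence of triangulations, see
\cite[Chapter~I]{AhSa}. In (B) the mod~$2$ intersection number of the curves
is $1$, and this number depends only on their homology classes, see
\cite[Chapter~VIII, \S13]{Dold}.

\section{The sides of a compact set.}

Let $M$ be a surface without boundary with an area $\mu$, and let $X\subset M$
be compact. We call $z\in X$ a {\it flat point} of $X$ if some open
neighborhood $D$ of $z$ has a homeomorphism onto $\R^2$ which takes $z$ to the
origin and $D\cap X$ onto the vertical axis. Such a {\it flat chart} $D$ can
be chosen arbitrarily small.

Suppose that $X\subset N^\circ$, where $N\subset M$ is a compact surface, and
choose $D\subset N^\circ$. The components of $N-X$ are open in $N$, so they
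are path connected and have positive area. The left and right halves of $D-X$
lie in components $W^-$ and $W^+$ of $N-X$, which may coincide. We call them
the {\it sides of $X$ at $z$}. They do not depend on $D$, because they are
exactly the components of $N-X$ whose closure contains $z$.

\begin{Lemma}\label{small}\quad

Let $N\subset M$ be a compact surface and let $X_0\supset X_1\supset\cdots$ be
compact subsets of $N^\circ$. For each $n$ let $z_n$ be a flat point of $X_n$
such that
$$
z_n\notin X_{n+1}\qquad\text{and}\qquad X_n-\{z_n\}\ \text{ is connected}.
$$
Let $W_n^\pm$ be the sides of $X_n$ at $z_n$ and let
$a_n=\min\{\mu(W_n^-),\mu(W_n^+)\}$. Then $\inf_n a_n=0$.
\end{Lemma}

\begin{proof}
Suppose that $a_n\ge\ve>0$ for all $n$. The sets
$\bigcup_{n\ge k}(W_n^-\times W_n^+)$ decrease with $k$ and have
$\mu\times\mu$ measure at least $\ve^2$. Since $N\times N$ has finite measure,
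they have a common point $(u,v)$. The hypotheses are inherited by
subsequences, so we may assume that
$$
u\in W_n^-\quad\text{and}\quad v\in W_n^+\qquad\text{for all }n.
$$

Take a flat chart for $X_n$ at $z_n$ contained in $N^\circ$. Let $\ga_n$ be a
path which goes inside $W_n^-$ from $u$ to the point $(-1,0)$ of the chart,
then along the horizontal axis to $(1,0)$, and then inside $W_n^+$ to $v$.
This path lies in $N$ and meets $X_n$ exactly once, at $z_n$.

The group $H_1(N;\Z_2)$ is finite, so two of the closed curves
$\ga_n\ga_0^{-1}$ have the same class. Thus there are $m<n$ for which the
closed curve
$$
c=\ga_n\ga_m^{-1}
$$
is zero in $H_1(N;\Z_2)$, and hence in $H_1(M;\Z_2)$. The path $\ga_m$ misses
$X_n$, because $X_n\subset X_m-\{z_m\}$. Therefore $c$ meets $X_n$ exactly
once, at $z_n$.

Let $\sigma\subset X_n$ be the segment from $(0,-1)$ to $(0,1)$ in the chart
at $z_n$. Its endpoints lie in the connected set $X_n-\{z_n\}$, which is
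disjoint from $c$. So they lie in the same component of the open set $M-c$,
and we can complete $\sigma$ to a closed curve $c'$ by a path in $M-c$. The
only common point of $c$ and $c'$ is $z_n$, and near $z_n$ these curves are
the horizontal and the vertical axis, each traversed once. This
contradicts~(B).
\end{proof}

\section{The accumulation lemma.}

We first apply Lemma~\ref{small} to the iterates of a forward invariant set.

\begin{Proposition}\label{forward}\quad

Let $g:\Omega\to g(\Omega)$ be an area preserving homeomorphism between open
subsets of a surface $M$ without boundary. Let $X\subset\Omega$ be a compact
connected set with $g(X)\subset X$. If $z$ is a flat point of $X$ and
$X-\{z\}$ is connected, then $z\in g(X)$.
\end{Proposition}

\begin{proof}
Suppose that $z\notin g(X)$. By (A) there is a compact surface
$N\subset\Omega$ with $X\subset N^\circ$. Put $X_n=g^n(X)$ and $z_n=g^n(z)$.
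Since $g^n$ is a homeomorphism between open neighborhoods of $X$ and $X_n$,
the hypotheses of Lemma~\ref{small} hold. We will contradict its conclusion.

Each component of $N-X$ that meets $\partial N$ contains a component of
$\partial N$, so there are finitely many of them, possibly none. Choose
$0<\ve\le a_0$ such that all of them have area at least $\ve$. We show by
induction that $a_n\ge\ve$ for all $n$. Assume that $a_n\ge\ve$, and let $W$
be a side of $X_{n+1}$ at $z_{n+1}$.

If $W$ contains a point of $\partial N$, then it contains the component of
$N-X$ through that point, because $N-X\subset N-X_{n+1}$. Hence
$\mu(W)\ge\ve$.

Otherwise $W\subset N^\circ$, so $W$ is open in $M$. It is also closed in
$N-X_{n+1}$, which is closed in $M-X_{n+1}$. Thus $W$ is a component of
$M-X_{n+1}$. Let $D\subset N^\circ$ be a flat chart for $X_n$ at $z_n$. The
neighborhood $g(D)$ of $z_{n+1}$ meets $W$, whereas
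$g(D\cap X_n)\subset X_{n+1}$ does not. So $g(W')$ meets $W$ for some side
$W'$ of $X_n$ at $z_n$. Note that $g$ is defined on all of $W'$, since
$N\subset\Omega$. The set $g(W')$ is connected, and by injectivity it is
disjoint from $g(X_n)=X_{n+1}$. Therefore $g(W')\subset W$ and
\begin{equation}\label{area}
\mu(W)\ge\mu(g(W'))=\mu(W')\ge a_n\ge\ve.
\end{equation}
This completes the induction.
\end{proof}

\begin{Theorem}[The accumulation lemma]\label{main}\quad

Let $S$ be a surface, possibly with boundary, with an area $\mu$. Let
$f:S_0\to f(S_0)$ be an area preserving homeomorphism between open subsets of
$S$, and let $K\subset S_0$ be compact and connected, with $f(K)=K$.

Then every branch $L$ of a saddle of $f$ which meets $K$ is contained in $K$.
\end{Theorem}

\begin{proof}
Replacing $f$ by $f^{-1}$ if necessary, we assume that $L$ is a stable branch
of a saddle $p$. Let $g=f^q$ and $\ell$ be as in \eqref{branch}. We identify
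$\{p\}\cup\ell$ with $[0,\delta[$, so that $p=0$ and $g(t)=t/\la$.

Suppose that $L$ has a point in $K$ and a point outside $K$. Since $g$ is
injective and $g(K)=K$, a point of the domain of $g$ is in $K$ if and only if
its image is. So by \eqref{branch} there are points $b\in\ell\cap K$ and
$z\in\ell-K$. Replace $z$ by an iterate smaller than $b$, and then replace $b$
by the last of its iterates that is larger than $z$. As $b/\la\in K$ and
$z\notin K$, we now have
$$
b/\la<z<b.
$$
Moreover $p=\lim_k g^k(b)\in K$. Consider the compact connected set
$$
X=K\cup[0,b].
$$
Its image $g(X)=K\cup[0,b/\la]$ is contained in $X$ and does not contain $z$.
The set $X-\{z\}$ is connected, because it is the union of $K$ and the
intervals $[0,z[$ and $]z,b]$, both of which meet $K$. Since $K$ is closed,
$X$ coincides with $\ell$ near $z$.

If $\partial S=\emptyset$, the saddle coordinates show that $z$ is a flat
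point of $X$, and Proposition~\ref{forward} with $M=S$ gives a contradiction.

If $\partial S\ne\emptyset$, let $M$ be the surface obtained by gluing two
copies of $S$ along $\partial S$, with the sum of the two copies of $\mu$ as
its area. A homeomorphism between open subsets of $S$ preserves boundary
points and interior points. So the two copies of $g$ fit together into an area
preserving homeomorphism between open subsets of $M$. Regard $X$ as a subset
of the first copy of $S$. The saddle coordinates again give a flat chart at
$z$, after being extended by reflection in the case $\ell\subset\partial S$.
Proposition~\ref{forward} gives the same contradiction.
\end{proof}

\begin{Remark}
In \cite[Theorem~4.3]{OC} it is assumed in addition that $S$ is connected,
that $\partial S$ and the frontier of $S_0$ are compact, that $f^{-1}$ is also
defined on $S_0$, and that $L\subset S_0$. None of this was needed above.
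Furthermore, the preservation of area was used only in \eqref{area}, where an
inequality is enough. So the conclusion holds for stable branches whenever
$\mu(f(A))\ge\mu(A)$ for all Borel sets $A\subset S_0$, and for unstable
branches whenever the opposite inequality holds.
\end{Remark}

\end{document}
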